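\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Idempotent and infinitely divisible states on $G_q$]{Idempotent and infinitely divisible states on $q$-deformed compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G_q$, $0<q<1$, be the Drinfeld--Jimbo deformation of a compact connected Lie group. We prove that every idempotent state on $G_q$ is the Haar state of a quantum subgroup, and we list these states. This was known for $SU_q(2)$, $SO_q(3)$ and $U_q(2)$. We deduce that every infinitely divisible state on $G_q$ lies in a continuous convolution semigroup, which is false for general compact matrix quantum groups. We also prove Hunt's formula for $G_q$ in all Lie types, extending the known cases $SU_q(N)$ and $U_q(N)$.
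\end{abstract}

\maketitle

\section*{0. Introduction}

Three classical theorems describe the infinitely divisible probability measures on a compact Lie group. The idempotent ones are the Haar measures of closed subgroups, by Kawada and It\^o \cite{KI}. An arbitrary one embeds in a continuous convolution semigroup; see Parthasarathy \cite{Par} and \cite[Chapter III]{Hey}. Finally, Hunt's formula \cite{Hun} writes the generator of such a semigroup in terms of a drift, a covariance and a L\'evy measure.

None of these theorems holds for all compact quantum groups. Pal \cite{Pal} found idempotent states that do not come from quantum subgroups. Franz, Gerhold and Thom \cite{FGT} found generators whose Gaussian part cannot be split off. The embedding theorem fails for the duals of some finitely generated groups (Remark \ref{rem:solenoid}).

For the $q$-deformations $G_q$ of compact Lie groups, positive results are known in special cases. Franz, Skalski and Tomatsu \cite{FST} classified the idempotent states on $SU_q(2)$, $SO_q(3)$ and $U_q(2)$, and found only Haar states of quantum subgroups. Hunt's formula is due to Sch\"urmann and Skeide \cite{SS} for $SU_q(2)$, and to Franz, Kula, Lindsay and Skeide \cite{FKLS} for $SU_q(N)$ and $U_q(N)$. Franz, Freslon and Skalski \cite{FFS} showed that Gaussian processes on $G_q$ live on the maximal torus. As far as we know, the classification of idempotent states has remained open in higher rank, and so have the embedding problem and Hunt's formula for general $G_q$.

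We solve these three problems for every compact connected Lie group $G$ and every $0<q<1$. The idempotent states on $G_q$ are the Haar states of the quantum subgroups indexed by a set of simple roots and a group of weights orthogonal to it (Theorem \ref{thm:idem}). Every infinitely divisible state lies in a continuous convolution semigroup starting from one of them (Theorem \ref{thm:main}). The semigroups starting from the counit correspond bijectively to triples made of a drift, a covariance on the maximal torus, and a positive functional with no atom at the counit (Theorem \ref{thm:hunt}).

Our scheme comes from Zhang's proof that infinitely divisible states on finite quantum groups are of Poisson type \cite{Zha}. One captures an idempotent state $\phi$ from the roots by compactness, controls the roots through the non-zero singular values of their Fourier transforms, and determines the states that are invertible relative to $\phi$. In \cite{Zha} these invertible states have finite order. Here they form a compact group, and the main difficulty is to show that it is a Lie group. For this we have to know $\phi$. The new tool is Lemma \ref{lem:key}. When $q<1$, a standard commutation relation between matrix coefficients is completely positive, and this forces the support of \emph{every} state to be stable under a Borel subalgebra. Nothing of the kind is true for $q=1$.

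Section 1 fixes the notation and derives the commutation relations. In Section 2 we classify the idempotent states and the states invertible relative to them. Section 3 contains Hunt's formula, and Section 4 the embedding theorem.

\section{Preliminaries}

\subsection{States on compact quantum groups}
We refer to \cite{NTbook} for the general theory. Let $\mathbb G$ be a compact quantum group, and let $A=\Pol(\mathbb G)$ be its Hopf $*$-algebra, with comultiplication $\Delta$, counit $\epsilon$ and antipode $S$. A \emph{state} is a linear functional $\omega$ on $A$ with $\omega(1)=1$ and $\omega(z^*z)\ge0$ for all $z$. As $A$ is spanned by entries of unitary matrices, its $*$-representations on pre-Hilbert spaces are bounded. We often write $z$ for the operator $\pi(z)$ when the representation $\pi$ is clear. A state \emph{factors through} a quantum subgroup $\mathbb K$ if it vanishes on the kernel of $A\to\Pol(\mathbb K)$. It is then a state on $\mathbb K$.

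For a functional $f$ on $A$ and a finite dimensional unitary representation $u^V\in A\otimes B(V)$, put $\hat f(V)=(f\otimes\iota)(u^V)$. These operators determine $f$ and commute with all intertwiners. The convolution $f\star g=(f\otimes g)\Delta$ corresponds to their product, and they are contractions when $f$ is a state. With pointwise convergence, the states form a compact topological semigroup.

\begin{defn}
A state $\phi$ is \emph{idempotent} if $\phi\star\phi=\phi$. In this case $\Inv(\phi)$ denotes the group of invertible elements in the monoid of states $\omega$ with $\phi\star\omega=\omega\star\phi=\omega$. A state is \emph{infinitely divisible} if it is the $n$-th convolution power of a state for each $n\geq1$. A \emph{continuous convolution semigroup} is a pointwise continuous family $(\omega_t)_{t\ge0}$ of states with $\omega_{s+t}=\omega_s\star\omega_t$. We say that it \emph{starts from} the idempotent state $\omega_0$.
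\end{defn}

The next lemma is well known; compare \cite{FST} and \cite[Section 4]{Zha}.

\begin{lem}\label{lem:basic}
Let $\phi$ be an idempotent state with GNS triple $(\pi,H,\Omega)$, and let $U=(\pi\otimes\iota)(u^V)$.
\begin{enumerate}
\item $\hat\phi(V)$ is an orthogonal projection, and $\phi\circ S=\phi$.
\item If $\hat\phi(V)v=v$, then $U(\Omega\otimes v)=U^*(\Omega\otimes v)=\Omega\otimes v$.
\item If $\omega\in\Inv(\phi)$, then $\hat\omega(V)$ is unitary on the range of $\hat\phi(V)$.
\end{enumerate}
\end{lem}

\begin{proof}
A contractive idempotent operator is self-adjoint. Hence $\phi(u_{kl})=\phi(u_{lk}^*)=\phi(S(u_{kl}))$, which gives (1). Part (2) is the equality case of the Cauchy--Schwarz inequality. In (3) we have a contraction with a contractive inverse.
\end{proof}

\subsection{The quantum groups $G_q$}
Let $G$ be a compact connected Lie group with maximal torus $T$, character lattice $X$ and simple roots $\alpha_i$, $i\in I$. Fix a Weyl-invariant inner product $(\cdot,\cdot)$ on $X\otimes\mathbb R$, and fix $0<q<1$. For $\lambda\in X$ write $\lambda(i)=2(\lambda,\alpha_i)/(\alpha_i,\alpha_i)$. Let $X_+$ be the monoid of dominant weights, and let $2\rho$ be the sum of the positive roots.

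The quantized enveloping algebra $\UU$ has generators $E_i,F_i$ ($i\in I$) and $K_\nu$ ($\nu\in X$), with the usual relations. Writing $K_i=K_{\alpha_i}$, its Hopf $*$-structure is given by
\begin{gather*}
\hat\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad \hat\Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i,\\
\hat\Delta(K_\nu)=K_\nu\otimes K_\nu,\qquad K_\nu^*=K_\nu,\qquad E_i^*=F_iK_i .
\end{gather*}
The antipode satisfies $\hat S(F_i)=-E_i^*$, and $\hat S^2$ is conjugation by $K_{-2\rho}$. Let $\UU^+$ and $\UU^-$ be the subalgebras generated by the $E_i$ and by the $F_i$.

A \emph{module} is always finite dimensional and graded by $X$, with $K_\nu$ acting by $q^{(\nu,\mu)}$ in weight $\mu$. Every module is unitarizable. The irreducible ones are the $V_\lambda$, $\lambda\in X_+$. We give $V_\lambda$ an invariant inner product, linear in the first variable, and fix a unit highest weight vector $v_\lambda$. A subspace is \emph{graded} if it is spanned by weight vectors. The conjugate space $\bar V$ is a module by $Y\bar\xi=\overline{\hat S(Y)^*\xi}$. It is the dual of $V$, and $\bar v_\lambda$ is a lowest weight vector of $\bar V_\lambda$.

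From now on $A=\Pol(G_q)$. It is spanned by the matrix coefficients $C_{\zeta,\xi}\colon Y\mapsto\la Y\xi,\zeta\ra$ of modules. We have $\la\hat f(V)\xi,\zeta\ra=f(C_{\zeta,\xi})$ and
\[
C_{\zeta,\xi}\,C_{\zeta',\xi'}=C_{\zeta\otimes\zeta',\xi\otimes\xi'},\qquad C_{\zeta,\xi}^*=C_{\bar\zeta,\bar\xi},
\]
where $\bar V$ carries the conjugate inner product. Each $t\in T$ acts on all modules and defines a character $\delta_t$ of $A$.

For $\Sigma\subset I$, let $L_\Sigma\subset G$ be the Levi subgroup with maximal torus $T$ and simple roots $\alpha_j$, $j\in\Sigma$. Let $\UU_\Sigma$ be generated by all the $K_\nu$ and by $E_j,F_j$, $j\in\Sigma$. Restriction of matrix coefficients to $\UU_\Sigma$ makes $L_{\Sigma,q}$ a quantum subgroup of $G_q$. Its one-dimensional modules have the weights
\[
X_\Sigma=\{\lambda\in X:\lambda(j)=0\text{ for all }j\in\Sigma\}.
\]
Let $\Gamma\subset X_\Sigma$ be a subgroup, with annihilator $\Gamma^\perp\subset T$. Restriction to the Hopf $*$-algebra generated by $\Gamma^\perp$ and by $E_j,F_j,K_j^{\pm1}$, $j\in\Sigma$, defines a quantum subgroup $\mathbb K_{\Sigma,\Gamma}\subset L_{\Sigma,q}$; see \cite{NT}. Its Haar state gives an idempotent state $\phi_{\Sigma,\Gamma}$ on $G_q$. The operator $\hat\phi_{\Sigma,\Gamma}(V)$ is the orthogonal projection onto the span of the vectors that have weight in $\Gamma$ and are killed by all $E_j,F_j$, $j\in\Sigma$.

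\subsection{Commutation relations}
For $\lambda\in X_+$ and $\zeta\in V_\lambda$ put
\[
x_\zeta=C_{\zeta,v_\lambda},\qquad a_\lambda=x_{v_\lambda}.
\]
Unitarity gives $\sum_\zeta x_\zeta^*x_\zeta=1$, where $\zeta$ runs over an orthonormal basis of $V_\lambda$. The next two lemmas are essentially standard \cite{KS}. We include proofs because the signs matter.

\begin{lem}\label{lem:prv}
Let $\lambda,\mu\in X_+$, and let $v\in V$ have weight $\lambda-\mu$, with $E_i^{\mu(i)+1}v=0$ for all $i$. Then there is an intertwiner $\tau\colon V_\lambda\otimes\bar V_\mu\to V$ with $\tau(v_\lambda\otimes\bar v_\mu)=v$. Consequently, $A$ is spanned by the products $x_\zeta x_{\zeta'}^*$.
\end{lem}

\begin{proof}
By Frobenius reciprocity, such intertwiners correspond to highest weight vectors of weight $\lambda$ in $V\otimes V_\mu$. These in turn correspond to weight preserving $\UU^+$-maps $\mathbb Cv_\lambda\otimes\bar V_\mu\to V$. The $\UU^+$-module $\mathbb Cv_\lambda\otimes\bar V_\mu$ is generated by $v_\lambda\otimes\bar v_\mu$, and its defining relations say that the $E_i^{\mu(i)+1}$ kill this vector. This proves the first claim. Every weight vector satisfies the hypothesis for large $\mu$, and $C_{\zeta,v}=C_{\tau^*\zeta,\,v_\lambda\otimes\bar v_\mu}$. This proves the second.
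\end{proof}

\begin{lem}\label{lem:rel}
There is a homogeneous basis $\mathcal B$ of $\UU^+$, containing $1$, with the following property. If $\zeta\in V_\lambda$ has weight $\nu$ and $\zeta'\in V_\mu$ has weight $\nu'$, then
\begin{align}
a_\mu x_\zeta&=q^{(\mu,\lambda-\nu)}x_\zeta a_\mu,\label{eq:Q}\\
x_\zeta x_{\zeta'}^*&=q^{(\lambda,\mu)-(\nu,\nu')}\sum_{b\in\mathcal B}x_{b^*\zeta'}^*\,x_{b^*\zeta}.\label{eq:CR}
\end{align}
Moreover $a_\lambda a_\mu=a_{\lambda+\mu}$, and if $\lambda(i)>0$, then $x_{F_iv_\lambda}a_\mu$ is a non-zero multiple of $x_{F_iv_{\lambda+\mu}}$.
\end{lem}

\begin{proof}
Both $a_\mu x_\zeta$ and $x_\zeta a_\mu$ have the form $x_\theta$ with $\theta\in V_{\lambda+\mu}$, so they are determined by their values on monomials $Y$ in the $F_i$. If $Y$ has weight $-\beta$, then $\hat\Delta(Y)$ is $1\otimes Y+Y\otimes K_{-\beta}$ plus terms that lower the weight in both legs. The two values are therefore $\la Yv_\lambda,\zeta\ra$ and $q^{-(\beta,\mu)}\la Yv_\lambda,\zeta\ra$. This gives \eqref{eq:Q} and the last sentence.

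For \eqref{eq:CR} we use the braiding $V'\otimes\bar V\to\bar V\otimes V'$. It is the flip, followed by multiplication by $q^{-(\mathrm{wt},\mathrm{wt})}$, followed by the quasi-$R$-matrix $\Theta$; see \cite[Theorem 32.1.5]{Lus} or \cite[Chapter 7]{Jan}. Let $\beta$ be a sum of $n$ simple roots. Let $(m_k)$ be a basis of $\UU^+_\beta$ made of monomials, and let $m_k^-$ be the same monomials in the $F_i$. By \cite[Theorem 4.1.2, Corollary 4.1.3]{Lus}, the component of $\Theta^{-1}$ of degree $\beta$ is a positive multiple of
\[
(-1)^n\sum_{k,l}(\mathsf G^{-1})_{kl}\;m_k^-\otimes m_l .
\]
Here $\mathsf G$ is the Gram matrix of Lusztig's bilinear form at the parameter $q^{-1}>1$. It is positive definite, because the PBW basis is orthogonal and its square norms are products of numbers $(1-q^{s})^{-1}$ with $s>0$ \cite[38.2.3]{Lus}. Orthonormalizing, we obtain a homogeneous basis $\mathcal B$ of real polynomials in the $E_i$ such that
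\[
\Theta^{-1}=\sum_{b\in\mathcal B}(-1)^{|b|}\,b^-\otimes b,
\]
where $|b|$ is the degree of $b$.

The map $Y\mapsto\hat S(Y)^*$ is multiplicative and sends $F_i$ to $-E_i$. Hence $b^-\bar\xi=(-1)^{|b|}\,\overline{b\xi}$. The inverse braiding $\bar V_\mu\otimes V_\lambda\to V_\lambda\otimes\bar V_\mu$ is thus, on weight vectors,
\[
\sigma(\bar\xi\otimes\xi')=\sum_{b\in\mathcal B}q^{-(\mathrm{wt}\,b\xi',\,\mathrm{wt}\,b\xi)}\;b\xi'\otimes\overline{b\xi}.
\]
In particular $\sigma(\bar v_\mu\otimes v_\lambda)=q^{-(\lambda,\mu)}v_\lambda\otimes\bar v_\mu$. Pairing the identity $Y\sigma(\bar v_\mu\otimes v_\lambda)=\sigma Y(\bar v_\mu\otimes v_\lambda)$ with $\zeta\otimes\bar\zeta'$ gives \eqref{eq:CR}.
\end{proof}

For $SU_q(2)$, with the usual generators $\alpha$ and $\gamma$, relation \eqref{eq:CR} reads $\alpha\alpha^*=\alpha^*\alpha+(1-q^2)\gamma^*\gamma$, $\alpha\gamma^*=q\gamma^*\alpha$ and $\gamma\gamma^*=\gamma^*\gamma$.

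\section{Idempotent states on $G_q$}

\subsection{The support of a state}
For a vector $\Omega$ in a $*$-representation of $A$, define the linear subspace
\[
N_\lambda(\Omega)=\{\zeta\in V_\lambda: x_\zeta^*\Omega=0\}.
\]

\begin{lem}\label{lem:key}
$N_\lambda(\Omega)$ is the largest graded, $\UU^-$-stable subspace of $\{\zeta\in V_\lambda:x_\zeta\Omega=0\}$. If $\Omega\ne0$, then $v_\lambda\notin N_\lambda(\Omega)$. In particular $a_\lambda^*$ is injective in every $*$-representation.
\end{lem}

\begin{proof}
Let $\zeta=\sum_\nu\zeta_\nu$ be the weight decomposition of $\zeta$. By \eqref{eq:CR},
\[
\|x_\zeta^*\Omega\|^2=q^{(\lambda,\lambda)}\sum_{b\in\mathcal B}\ \sum_{\nu,\nu'}q^{-(\nu,\nu')}\big\la x_{b^*\zeta_\nu}\Omega,\;x_{b^*\zeta_{\nu'}}\Omega\big\ra .
\]
Since $q<1$, the matrix $[q^{-(\nu,\nu')}]$ is a diagonal rescaling of the Gaussian kernel $[q^{|\nu-\nu'|^2/2}]$. It is therefore strictly positive definite. So $x_\zeta^*\Omega=0$ if and only if $x_{b^*\zeta_\nu}\Omega=0$ for all $b$ and $\nu$. The vectors $b^*\zeta_\nu$ span the smallest graded, $\UU^-$-stable subspace containing $\zeta$, which proves the first claim. If $v_\lambda\in N_\lambda(\Omega)$, then all the $x_\zeta$ kill $\Omega$, and $\Omega=\sum x_\zeta^*x_\zeta\Omega=0$.
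\end{proof}

Let $\omega$ be a state with GNS vector $\Omega$. Put
\[
\mathcal I(\omega)=\{\omega(\,\cdot\,y):y\in A\},\qquad W_\lambda(\omega)=\{\hat f(V_\lambda)v_\lambda:f\in\mathcal I(\omega)\}.
\]
For $f=\omega(\,\cdot\,y)$ we have $\la\hat f(V_\lambda)v_\lambda,\zeta\ra=\la y\Omega,x_\zeta^*\Omega\ra$. Hence $W_\lambda(\omega)=N_\lambda(\Omega)^\perp$. By Lemma \ref{lem:key}, this space is graded, is $\UU^+$-stable, and contains $v_\lambda$.

Suppose that $\lambda(i)>0$. The weight space of $F_iv_\lambda$ is one-dimensional, so $F_iv_\lambda$ lies either in $W_\lambda(\omega)$ or in $N_\lambda(\Omega)$. By Lemma \ref{lem:rel}, $x_{F_iv_{\lambda+\mu}}^*$ is a non-zero multiple of $a_\mu^*x_{F_iv_\lambda}^*$, and $a_\mu^*$ is injective. Thus the alternative is the same for $\lambda$ and $\lambda+\mu$, and so it does not depend on $\lambda$. This justifies the following definition.

\begin{defn}
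$\Sigma(\omega)$ is the set of $i\in I$ such that $F_iv_\lambda\in W_\lambda(\omega)$ for one, equivalently every, $\lambda\in X_+$ with $\lambda(i)>0$.
\end{defn}

For instance, $\Sigma(\phi_{\Sigma,\Gamma})=\Sigma$. Indeed, the Haar state is faithful on $\Pol(\mathbb K_{\Sigma,\Gamma})$, and $x_{F_iv_\lambda}$ has a non-zero image there exactly when $i\in\Sigma$.

\begin{lem}\label{lem:product}
Let $\omega,\omega'$ be states. Then $\hat f(V_\lambda)W_\lambda(\omega')\subset W_\lambda(\omega\star\omega')$ for all $f\in\mathcal I(\omega)$. In particular $\Sigma(\omega)\subset\Sigma(\omega\star\omega')$.
\end{lem}

\begin{proof}
Let $\zeta\perp W_\lambda(\omega\star\omega')$. Then $(\omega\otimes\omega')(\Delta(x_\zeta)\Delta(x_\zeta)^*)=0$. By the Cauchy--Schwarz inequality, $(\omega\otimes\omega')(\Delta(x_\zeta)(y\otimes y'))=0$ for all $y,y'\in A$. This says that $\la\hat f(V_\lambda)\hat f'(V_\lambda)v_\lambda,\zeta\ra=0$ for all $f\in\mathcal I(\omega)$ and $f'\in\mathcal I(\omega')$. The second claim follows because $v_\lambda\in W_\lambda(\omega')$.
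\end{proof}

\begin{lem}\label{lem:levi}
Every state $\omega$ factors through $L_{\Sigma(\omega),q}$.
\end{lem}

\begin{proof}
Write $\Sigma=\Sigma(\omega)$, and let $(\pi,H,\Omega)$ be the GNS triple. Take $\mu\in X_+\cap X_\Sigma$ with $\mu(i)>0$ for all $i\notin\Sigma$, and put $a=a_\mu$. The subspace $v_\mu^\perp\subset V_\mu$ is generated over $\UU^-$ by the vectors $F_iv_\mu$, $i\notin\Sigma$. So $N_\mu(\Omega)=v_\mu^\perp$. By the adjoint of \eqref{eq:Q}, also $v_\mu^\perp\subset N_\mu(a^*\Omega)$. Lemma \ref{lem:key} then gives $x_\zeta a^*\Omega=0$ for $\zeta\perp v_\mu$. Altogether, $x_\zeta x_{\zeta'}^*\Omega=0$ whenever $\zeta$ or $\zeta'$ is orthogonal to $v_\mu$. Thus the vector $v=v_\mu\otimes\bar v_\mu$ satisfies
\begin{equation}\label{eq:good}
C_{\theta,v}\,\Omega=\la v,\theta\ra\,aa^*\Omega\qquad\text{for all }\theta.
\end{equation}
Property \eqref{eq:good} passes to images under intertwiners. The trivial module is a quotient of $V_\mu\otimes\bar V_\mu$, so $aa^*\Omega=\Omega$. By Lemma \ref{lem:prv}, every $\UU_\Sigma$-invariant vector $v$ in a module is an image of $v_\mu\otimes\bar v_\mu$, once the numbers $\mu(i)$, $i\notin\Sigma$, are large. Hence $C_{\theta,v}\Omega=\la v,\theta\ra\Omega$ for all such $v$.

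Now let $V$ be a unitary module, let $U=(\pi\otimes\iota)(u^V)$, and let $M\in B(V)$ commute with $\UU_\Sigma$. Then $M$ is a $\UU_\Sigma$-invariant vector of $V\otimes\bar V$. For this vector the last identity reads
\[
U(1\otimes M)U^*(\Omega\otimes\xi)=\Omega\otimes M\xi,\qquad\xi\in V .
\]
Multiplying by $U^*$ and pairing with $\Omega$, we get $M\hat\omega(V)^*=\hat\omega(V)^*M$. By the double commutant theorem, $\hat\omega(V)$ lies in the image of $\UU_\Sigma$ in $B(V)$. Each element of $A$ is a sum of coefficients of a single module $V$. So $\omega$ kills every element of $A$ that vanishes on $\UU_\Sigma$.
\end{proof}

\subsection{The classification}

\begin{thm}\label{thm:idem}
Every idempotent state on $G_q$ equals $\phi_{\Sigma,\Gamma}$ for a unique subset $\Sigma\subset I$ and a unique subgroup $\Gamma\subset X_\Sigma$. In particular, it is the Haar state of a quantum subgroup.
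\end{thm}

\begin{proof}
For uniqueness, we have $\Sigma=\Sigma(\phi_{\Sigma,\Gamma})$, and $\Gamma$ is the set of weights that occur in the ranges of the projections $\hat\phi_{\Sigma,\Gamma}(V)$.

For existence we use induction on $|I|$. Let $\phi$ be idempotent, with GNS vector $\Omega$. If $\Sigma(\phi)\ne I$, then by Lemma \ref{lem:levi} $\phi$ is an idempotent state on a proper Levi subgroup, and the induction hypothesis applies. So assume that $\Sigma(\phi)=I$.

\emph{Step 1: $W_\lambda(\phi)=V_\lambda$ for all $\lambda\in X_+$.}
Put $W=W_\lambda(\phi)$. By Lemma \ref{lem:product}, $W$ is stable under $\hat f(V_\lambda)$ for all $f\in\mathcal I(\phi)$. Equivalently, $\phi(C_{\zeta,\xi}\,y)=0$ for $\xi\in W$, $\zeta\perp W$ and $y\in A$. Replace $y$ by $C_{\zeta',\xi'}\,y$. We see that for every module $V'$,
\begin{equation}\label{eq:stable}
\hat f(V_\lambda\otimes V')(W\otimes V')\subset W\otimes V',\qquad f\in\mathcal I(\phi).
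\end{equation}

Let $\xi\in W$ have weight $\nu$. Choose $\mu\in X_+$ so large that $\Lambda=\mu+\nu$ has $\Lambda(i)>0$ for all $i$ and that Lemma \ref{lem:prv} applies. We get an intertwiner $\tau\colon V_\Lambda\otimes\bar V_\mu\to V_\lambda$ with $\tau(v_\Lambda\otimes\bar v_\mu)=\xi$. Since $v_\Lambda\otimes\bar V_\mu=\UU^+(v_\Lambda\otimes\bar v_\mu)$ and $W$ is $\UU^+$-stable,
\[
\tau(v_\Lambda\otimes\bar V_\mu)\subset W .
\]
Let $(e_k)$ be an orthonormal weight basis of $V_\mu$. There is an invariant vector $\sum_kc_k\,\bar e_k\otimes e_k$ in $\bar V_\mu\otimes V_\mu$ with all $c_k\neq0$. So
\[
\tau'\colon V_\Lambda\to V_\lambda\otimes V_\mu,\qquad \tau'(\theta)=\sum_kc_k\,\tau(\theta\otimes\bar e_k)\otimes e_k,
\]
is an intertwiner, and $\tau'(v_\Lambda)\in W\otimes V_\mu$. As $\tau'$ commutes with every $\hat f$, \eqref{eq:stable} gives $\tau'(W_\Lambda(\phi))\subset W\otimes V_\mu$.

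Since $\Sigma(\phi)=I$, each $F_iv_\Lambda$ lies in $W_\Lambda(\phi)$. Hence $\tau(F_iv_\Lambda\otimes\bar v_\mu)\in W$. But $F_i\bar v_\mu=0$, so this vector is a non-zero multiple of $F_i\xi$. Thus $W$ is a non-zero submodule of $V_\lambda$, and $W=V_\lambda$.

\emph{Step 2: $\hat\phi(V_\lambda)=0$ unless $\dim V_\lambda=1$.}
Step 1 says that $N_\lambda(\Omega)=0$. By Lemma \ref{lem:basic}(1) we have $\phi\circ S^2=\phi$, so the projection $p=\hat\phi(V_\lambda)$ commutes with $K_{2\rho}$. The line $\mathbb Cv_\lambda$ is an eigenspace of $K_{2\rho}$. Therefore $p$ preserves $\mathbb Cv_\lambda$ and $v_\lambda^\perp$.

Suppose that $pv=v$ with $v\perp v_\lambda$. The $v_\lambda$-component of the identity $U^*(\Omega\otimes v)=\Omega\otimes v$ is $x_v^*\Omega=0$. So $v\in N_\lambda(\Omega)=0$.

Suppose next that $pv_\lambda=v_\lambda$. The identity $U(\Omega\otimes v_\lambda)=\Omega\otimes v_\lambda$ gives $x_\zeta\Omega=0$ for all $\zeta\perp v_\lambda$. The subspace $v_\lambda^\perp$ is graded and $\UU^-$-stable. By Lemma \ref{lem:key} it lies in $N_\lambda(\Omega)=0$, so $\dim V_\lambda=1$.

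\emph{Step 3.} The one-dimensional modules are the $V_\lambda$ with $\lambda\in X_I$. For these, $a_\lambda$ is a group-like unitary and $\phi(a_\lambda)\in\{0,1\}$. The value is $1$ exactly when $a_\lambda\Omega=\Omega$. The weights with this property form a subgroup $\Gamma\subset X_I$, and $\phi=\phi_{I,\Gamma}$ by Step 2.
\end{proof}

\begin{rem}
By \cite{FS}, idempotent states correspond to the coideal $C^*$-subalgebras of $C(G_q)$ that admit a conditional expectation preserving the Haar state. So all these coideals are quotients of $G_q$ by quantum subgroups. Tomatsu \cite{Tom} characterized quotients by the expectation property together with a coaction symmetry. For $G_q$ the second condition is therefore automatic.
\end{rem}

\subsection{Invertible states}

\begin{prop}\label{prop:inv}
Let $\phi=\phi_{\Sigma,\Gamma}$. Then $\Inv(\phi)=\{\phi\star\delta_t:t\in T\}$. This is a compact abelian Lie group, isomorphic to $T/\Gamma^\perp$.
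\end{prop}

\begin{proof}
The range of $\hat\phi(V)$ is graded, so $\phi$ commutes with $\delta_t$. Hence $t\mapsto\phi\star\delta_t$ is a continuous homomorphism into $\Inv(\phi)$, with kernel $\Gamma^\perp$.

Let $\omega\in\Inv(\phi)$ have inverse $\omega'$. By Lemma \ref{lem:product}, $\Sigma(\omega)\subset\Sigma(\omega\star\omega')=\Sigma$. By Lemma \ref{lem:levi} we may regard $\omega$ as a state on $L_{\Sigma,q}$. There $\hat\phi$ vanishes on all irreducible modules except the one-dimensional ones with weight $\gamma\in\Gamma$, and hence so does $\hat\omega$. Let $g_\gamma$ be the corresponding group-like unitaries. By Lemma \ref{lem:basic}(3), $|\omega(g_\gamma)|=1$. So the GNS vector of $\omega$ is an eigenvector of every $g_\gamma$, and $\gamma\mapsto\omega(g_\gamma)$ is a character of $\Gamma$. Extend it to a character of $X$, that is, to a point $t\in T$. Then $\omega=\phi\star\delta_t$.
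\end{proof}

This also settles the asymptotic behaviour of convolution powers.

\begin{cor}
For every state $\omega$ on $G_q$ there are $\Sigma,\Gamma$ and $t\in T$ such that $\omega^{\star n}-\phi_{\Sigma,\Gamma}\star\delta_{t^n}\to0$ pointwise. If $G$ is semisimple and $\omega$ factors through no proper $L_{\Sigma,q}$, then $\omega^{\star n}$ converges to the Haar state.
\end{cor}

\begin{proof}
Each contraction $\hat\omega(V)$ is the direct sum of a unitary and an operator of spectral radius less than $1$. By compactness there is a sequence $n_k\to\infty$ along which the powers of all the unitary parts tend to the identity. Then $\omega^{\star n_k}$ converges to an idempotent state $\phi=\phi_{\Sigma,\Gamma}$ commuting with $\omega$, and $\omega^{\star n}-(\omega\star\phi)^{\star n}\to0$. The state $\omega\star\phi$ lies in $\Inv(\phi)$, with inverse $\omega'=\lim_k\omega^{\star(n_k-1)}$. So $\omega\star\phi=\phi\star\delta_t$ for some $t$. Under the second hypothesis $\Sigma(\omega)=I$ by Lemma \ref{lem:levi}. As $\omega\star\omega'=\phi$, Lemma \ref{lem:product} gives $\Sigma=I$. Finally, $X_I=0$ for semisimple $G$.
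\end{proof}

\section{Hunt's formula on $G_q$}

Let $J=\ker\epsilon$. A \emph{generating functional} is a Hermitian functional $\psi$ on $A$ with $\psi(1)=0$ and $\psi(z^*z)\ge0$ for all $z\in J$. By Sch\"urmann's theorem \cite{Sch}, the continuous convolution semigroups starting from $\epsilon$ are exactly the families $\exp_\star(t\psi)$ with $\psi$ a generating functional.

A \emph{cocycle} for a $*$-representation $(\pi,H)$ is a linear map $\eta\colon A\to H$ with
\[
\eta(xy)=\pi(x)\eta(y)+\eta(x)\epsilon(y).
\]
It is \emph{inner} if $\eta(x)=\pi(x)\theta-\epsilon(x)\theta$ for some $\theta\in H$. The GNS construction on $J$ attaches to each generating functional $\psi$ a cocycle $\eta$ with dense range such that $\psi(z^*z')=\la\eta(z'),\eta(z)\ra$ for $z,z'\in J$.

\subsection{Cocycles}
Fix generators $\lambda_1,\dots,\lambda_m$ of the monoid $X_+$. Write $a_k=a_{\lambda_k}$ and
\[
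D=\sum_{k=1}^m(1-a_k)(1-a_k)^*\in J^2 .
\]

\begin{lem}\label{lem:bound}
For each $x\in A$ there is a constant $c_x$ such that every cocycle $\eta$ satisfies $\|\eta(x)\|^2\le c_x\sum_k\|\eta(a_k^*)\|^2$.
\end{lem}

\begin{proof}
The elements $x$ admitting such a constant form a unital subalgebra $B$. It contains every $a_\lambda^*$. Fix $\lambda$, write $a=a_\lambda$, and let $\zeta\in V_\lambda$ have weight $\nu\ne\lambda$. Then $\epsilon(x_\zeta)=0$ and $\kappa:=q^{(\lambda,\lambda-\nu)}<1$. In particular $1-\kappa a^*$ has an inverse of norm at most $(1-\kappa)^{-1}$ in every representation. Apply $\eta$ to the adjoint of \eqref{eq:Q}, and to \eqref{eq:CR} with $\zeta'=v_\lambda$. We get
\begin{align*}
(1-\kappa a^*)\,\eta(x_\zeta^*)&=-x_\zeta^*\,\eta(a^*),\\
(1-\kappa a^*)\,\eta(x_\zeta)&=-x_\zeta\,\eta(a^*)+\kappa\sum_{b\ne1}x_{b^*v_\lambda}^*\,\eta(x_{b^*\zeta}).
\end{align*}
The first line gives $x_\zeta^*\in B$. The second gives $x_\zeta\in B$, by induction upwards from the lowest weight.

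By \eqref{eq:CR} and unitarity, $aa^*-1$ is a combination of products $x_\zeta^*x_{\zeta'}$ with $\zeta,\zeta'\perp v_\lambda$. So $aa^*\in B$. Since $\eta(a)=\eta(aa^*)-a\,\eta(a^*)$, also $a\in B$. Now $B=A$ by Lemma \ref{lem:prv}.
\end{proof}

Applied to inner cocycles, Lemma \ref{lem:bound} shows that in every $*$-representation
\begin{equation}\label{eq:dom}
\pi(z)^*\pi(z)\le c_z\,\pi(D),\qquad z\in J.
\end{equation}
So $\ker\pi(D)$ is the largest subspace on which $A$ acts through $\epsilon$. We say that $\pi$ has \emph{no atom at $\epsilon$} if this kernel is zero. In that case, by \eqref{eq:dom}, the operator $\pi(z)\pi(D)^{-1/2}$ extends to a bounded operator $R(z)$ for each $z\in J$. For $\xi\in H$ put
\[
\eta_\xi(x)=R(x-\epsilon(x)1)\,\xi .
\]
This is an inner cocycle when $\xi$ is in the range of $\pi(D)^{1/2}$. By continuity it is a cocycle for all $\xi$. Its values lie in the closure of $\pi(A)\xi$.

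The approximation in the next proof is modelled on \cite{SS,FKLS}.

\begin{lem}\label{lem:cocycle}
If $\pi$ has no atom at $\epsilon$, then every cocycle for $\pi$ equals $\eta_\xi$ for some $\xi\in H$.
\end{lem}

\begin{proof}
Let $\eta$ be a cocycle. Put $T_k=\pi(a_k^*)$ and $\theta_k=\eta(a_k^*)$. The $a_k^*$ commute, so $(T_j-1)\theta_k=(T_k-1)\theta_j$. Let $T_0$ be the average of the contractions $T_k$, and let $\theta_0$ be the average of the $\theta_k$. Then $(T_0-1)\theta_k=(T_k-1)\theta_0$.

By strict convexity, a vector fixed by $T_0$ is fixed by each $T_k$. It then lies in $\ker\pi(D)=0$. By the mean ergodic theorem, $(rT_0-1)^{-1}(T_0-1)\to1$ strongly as $r\uparrow1$. Hence, for every $k$,
\[
(T_k-1)(rT_0-1)^{-1}\theta_0=(rT_0-1)^{-1}(T_0-1)\theta_k\longrightarrow\theta_k .
\]
So $(\theta_k)_k$ lies in the closed range of the column operator $(T_k-1)_k\colon H\to H^m$. The modulus of this operator is $\pi(D)^{1/2}$, and the isometry in its polar decomposition is $(R(a_k^*-1))_k$. Thus there is $\xi$ with $\theta_k=\eta_\xi(a_k^*)$ for all $k$. Lemma \ref{lem:bound}, applied to $\eta-\eta_\xi$, gives $\eta=\eta_\xi$.
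\end{proof}

\subsection{The formula}
Let $J_T$ be the kernel of the counit on $\Pol(T)=\mathbb C[X]$. The following lemma is a form of the result of \cite{FFS} on Gaussian parts.

\begin{lem}\label{lem:jets}
Restriction to $T$ induces an isomorphism $A/J^3\to\Pol(T)/J_T^3$.
\end{lem}

\begin{proof}
Let $\zeta\in V_\lambda$ have weight different from $\lambda$. By \eqref{eq:Q} there is $\kappa<1$ with
\[
(\kappa-1)x_\zeta=(a_\lambda-1)x_\zeta-\kappa\,x_\zeta(a_\lambda-1).
\]
Iterating, $x_\zeta\in J^3$, and so $x_\zeta^*\in J^3$. By \eqref{eq:CR} and unitarity, the $a_\lambda$ become commuting unitaries in $A/J^3$. They generate this $*$-algebra by Lemma \ref{lem:prv}. Hence $e^{\lambda-\mu}\mapsto a_\lambda a_\mu^*$ defines a surjection $\Pol(T)/J_T^3\to A/J^3$. Its composition with the restriction map is the identity.
\end{proof}

Fix angular coordinates on $T$, and let $r=\dim T$. Let $\partial_j(x)$ and $\partial_{jk}(x)$ be the first and second partial derivatives of $t\mapsto\delta_t(x)$ at the identity. Fix self-adjoint elements $y_1,\dots,y_r\in J$ with $\partial_j(y_k)=\delta_{jk}$. By Lemma \ref{lem:jets},
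\[
\mathcal P(x)=x-\epsilon(x)1-\sum_{j=1}^r\partial_j(x)\,y_j
\]
is a $*$-preserving projection of $A$ onto $J^2$.

A \emph{L\'evy functional} is a positive functional $\nu$ on $A$ whose GNS representation $(\pi,H,\xi)$ has no atom at $\epsilon$. For $x=\sum_lz_l^*z_l'\in J^2$, with $z_l,z_l'\in J$, the operator $\pi(D)^{-1/2}\pi(x)\pi(D)^{-1/2}$ extends to the bounded operator $\sum_lR(z_l)^*R(z_l')$. We write $\nu(D^{-1/2}xD^{-1/2})$ for the expectation of this operator in the vector $\xi$. Thus
\begin{equation}\label{eq:levy}
\nu(D^{-1/2}z^*z'D^{-1/2})=\la\eta_\xi(z'),\eta_\xi(z)\ra,\qquad z,z'\in J.
\end{equation}

\begin{thm}\label{thm:hunt}
The formula
\begin{equation}\label{eq:hunt}
\psi(x)=\sum_jb_j\,\partial_j(x)+\frac12\sum_{j,k}c_{jk}\,\partial_{jk}(x)+\nu\big(D^{-1/2}\,\mathcal P(x)\,D^{-1/2}\big)
\end{equation}
gives a bijection between the generating functionals $\psi$ on $G_q$ and the triples $(b,c,\nu)$, where $b\in\mathbb R^r$, $c$ is a real positive semi-definite $r\times r$ matrix, and $\nu$ is a L\'evy functional.
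\end{thm}

\begin{proof}
For $z\in J$ we have $\mathcal P(z^*z)=z^*z$. So by \eqref{eq:levy} the right-hand side of \eqref{eq:hunt} takes the value
\[
\sum_{j,k}c_{jk}\,\overline{\partial_j(z)}\,\partial_k(z)+\|\eta_\xi(z)\|^2\ge0
\]
at $z^*z$. It is Hermitian and vanishes at $1$, so it is a generating functional.

Conversely, let $\psi$ be a generating functional, with GNS cocycle $\eta$ for $(\pi,H)$. Split $H=H_0\oplus H_1$ with $H_0=\ker\pi(D)$, and write $\eta=\eta_0\oplus\eta_1$. By Lemma \ref{lem:cocycle}, $\eta_1=\eta_\xi$ for some $\xi\in H_1$. This vector is cyclic in $H_1$, because $\eta_1$ has dense range. So $\nu=\la\pi(\cdot)\xi,\xi\ra$ is a L\'evy functional.

Let $\psi_0$ be $\psi$ minus the last term of \eqref{eq:hunt}. By \eqref{eq:levy}, $\psi_0(z^*z')=\la\eta_0(z'),\eta_0(z)\ra$ for $z,z'\in J$. As $A$ acts on $H_0$ through $\epsilon$, the cocycle $\eta_0$ vanishes on $J^2$. So $\psi_0$ is a generating functional that vanishes on $J^3$. By Lemma \ref{lem:jets}, it is a real combination of the $\partial_j$ and the $\partial_{jk}$. Its positivity on the elements $z^*z$ says that the second order coefficients form a positive semi-definite matrix. This gives \eqref{eq:hunt}.

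For uniqueness, let $x\in A$. Since $DxD\in J^3$, formula \eqref{eq:hunt} gives
\[
\psi(DxD)=\la\pi(x)\pi(D)^{1/2}\xi,\pi(D)^{1/2}\xi\ra .
\]
So $\psi$ determines the right-hand side for all $x$ in the enveloping $C^*$-algebra of $A$. Replace $x$ by $(D+s)^{-1/2}x(D+s)^{-1/2}$ and let $s\downarrow0$. As $\pi(D)$ is injective, the limit is $\nu(x)$. Thus $\psi$ determines $\nu$, and then also $b$ and $c$.
\end{proof}

\section{Infinitely divisible states on $G_q$}

We first reduce the embedding problem to the groups $\Inv(\phi)$. The capture of the idempotent and the use of singular values follow \cite[Section 4]{Zha}. The passage through a semigroup indexed by the rationals is classical \cite[Chapter III]{Hey}.

\begin{prop}\label{prop:embed}
Let $\mathbb G$ be a compact quantum group such that $\Inv(\phi)$ is a Lie group for every idempotent state $\phi$. Then every infinitely divisible state $\omega$ on $\mathbb G$ equals $\omega_1$ for some continuous convolution semigroup $(\omega_t)_{t\ge0}$.
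\end{prop}

\begin{proof}
For each $n$, consider the sequences of states $(\sigma_k)_{k\geq1}$ with $\sigma_1=\omega$ and $\sigma_k^{\star k}=\sigma_{k-1}$ for $2\le k\le n$. They form a non-empty compact set, and these sets decrease with $n$. Choose a sequence in their intersection, and put $\rho_{l/k!}=\sigma_k^{\star l}$. Then $s\mapsto\rho_s$ is a homomorphism from the positive rationals to the states, with $\rho_1=\omega$.

Let $V$ be an irreducible representation, of dimension $d$. Write $V=V'\oplus V''$, with $\hat\omega(V)$ invertible on $V'$ and nilpotent on $V''$. Each $\hat\rho_s(V)$ has a common power with $\hat\omega(V)$, so it has the same decomposition. On $V''$ we have $\hat\rho_s(V)=\hat\rho_{s/d}(V)^d=0$.

Let $M_s(V)$ be the restriction of $\hat\rho_s(V)$ to $V'$. Its singular values are at most $1$, and their product is $|\det M_1(V)|^s$. Therefore
\begin{equation}\label{eq:sing}
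\|M_s(V)\|\le1,\qquad\|M_s(V)^{-1}\|\le|\det M_1(V)|^{-s}.
\end{equation}
Extend $s\mapsto M_s$ to a homomorphism on $\mathbb Q$. Let $\mathcal G$ be the closure of its graph in $\mathbb R\times\prod_VGL(V')$. By \eqref{eq:sing}, the projection $\mathcal G\to\mathbb R$ is proper. Hence $\mathcal G$ is a locally compact abelian group, the projection is onto, and its kernel $\mathcal K$ is compact.

Let $\mathcal G^+$ be the closure of the part of the graph with $s>0$. Extending operators by zero on $V''$, we identify the second components of elements of $\mathcal G^+$ with states. The set $\mathcal G^+$ contains the whole fibre of $\mathcal G$ over each $t>0$. The set $\mathcal K^+=\mathcal K\cap\mathcal G^+$ is a non-empty closed subsemigroup of a compact group, so it is a subgroup. Every element of $\mathcal K$ is a limit of points of the graph with $s>0$, or of their inverses, or is the identity. Hence $\mathcal K=\mathcal K^+$.

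It follows that the identity of $\mathcal G$ is an idempotent state $\phi$, and that $\mathcal K$ is a compact subgroup of $\Inv(\phi)$. By hypothesis $\mathcal K$ is a Lie group, and then so is its extension $\mathcal G$. Choose a one-parameter subgroup $(g_t)$ of $\mathcal G$ with $g_t$ in the fibre over $t$. The map
\[
s\mapsto\kappa_s=(s,M_s)\,g_s^{-1}
\]
is a homomorphism $\mathbb Q\to\mathcal K$. As $\mathbb Q$ has no non-trivial finite quotient, its image lies in the identity component of $\mathcal K$, which is a torus. So there is a one-parameter subgroup $(k_t)$ of $\mathcal K$ with $k_1=\kappa_1$. For $t\ge0$, the element $g_tk_t$ lies in $\mathcal G^+$ and defines a state $\omega_t$. These states form a continuous convolution semigroup with $\omega_0=\phi$ and $\omega_1=\omega$.
\end{proof}

\begin{thm}\label{thm:main}
Let $G$ be a compact connected Lie group and let $0<q<1$. A state $\omega$ on $G_q$ is infinitely divisible if and only if $\omega=\omega_1$ for a continuous convolution semigroup $(\omega_t)_{t\geq0}$. In that case $\omega_0$ is the Haar state of a quantum subgroup $\mathbb K_{\Sigma,\Gamma}$.

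The infinitely divisible states for which all the operators $\hat\omega(V)$ are invertible are exactly the states $\exp_\star(\psi)$ with $\psi$ of the form \eqref{eq:hunt}.
\end{thm}

\begin{proof}
Members of a convolution semigroup are infinitely divisible. For the converse, Theorem \ref{thm:idem} and Proposition \ref{prop:inv} show that every $\Inv(\phi)$ is a Lie group, so Proposition \ref{prop:embed} applies. Theorem \ref{thm:idem} also identifies $\omega_0$.

If all the $\hat\omega(V)$ are invertible, then $\omega_0\star\omega=\omega$ forces $\omega_0=\epsilon$. So $\omega=\exp_\star(\psi)$ for a generating functional $\psi$, and Theorem \ref{thm:hunt} applies. Conversely, the Fourier transform of $\exp_\star(\psi)$ consists of the invertible operators $e^{\hat\psi(V)}$.
\end{proof}

\begin{rem}\label{rem:solenoid}
For compact Lie groups, the groups $\Inv(\phi)$ are subquotients and so are automatically Lie groups. For compact matrix quantum groups this is false, and the classical obstruction coming from solenoids reappears.

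Let $\Lambda$ be a finitely generated group containing $\mathbb Q$ \cite{HNN}. Its dual is a compact matrix quantum group, whose states are the normalized positive definite functions on $\Lambda$. Let $\chi$ be a non-trivial character of $\mathbb Q$ that is trivial on $\mathbb Z[1/2]$, and extend it by zero to $\Lambda$. This state is infinitely divisible, with $n$-th root $\chi(\cdot/n)$ extended by zero. A continuous semigroup through it would restrict to a one-parameter group of characters of $\mathbb Q$. This would force $\chi(s)=e^{ias}$ for some real $a$, which is impossible.
\end{rem}

\begin{rem}
Theorem \ref{thm:hunt} concerns semigroups that start from the counit. Semigroups starting from the other states $\phi_{\Sigma,\Gamma}$ correspond to invariant Markov semigroups on quantum homogeneous spaces, such as quantum flag manifolds. They are covered by the embedding theorem, but we give no explicit formula for their generators. We also do not treat negative $q$, which is allowed in \cite{FST}.
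\end{rem}

\begin{thebibliography}{FKLS23}

\bibitem[FFS23]{FFS}
U.~Franz, A.~Freslon, and A.~Skalski.
\newblock Connectedness and Gaussian parts for compact quantum groups.
\newblock {\em J. Geom. Phys.}, 184:104710, 2023.

\bibitem[FGT15]{FGT}
U.~Franz, M.~Gerhold, and A.~Thom.
\newblock On the L\'evy--Khinchin decomposition of generating functionals.
\newblock {\em Commun. Stoch. Anal.}, 9:529--544, 2015.

\bibitem[FKLS23]{FKLS}
U.~Franz, A.~Kula, J.~M. Lindsay, and M.~Skeide.
\newblock Hunt's formula for $SU_q(N)$ and $U_q(N)$.
\newblock {\em Indiana Univ. Math. J.}, 72, 2023.

\bibitem[FS09]{FS}
U.~Franz and A.~Skalski.
\newblock A new characterisation of idempotent states on finite and compact quantum groups.
\newblock {\em C. R. Math. Acad. Sci. Paris}, 347:991--996, 2009.

\bibitem[FST13]{FST}
U.~Franz, A.~Skalski, and R.~Tomatsu.
\newblock Idempotent states on compact quantum groups and their classification on $U_q(2)$, $SU_q(2)$, and $SO_q(3)$.
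\newblock {\em J. Noncommut. Geom.}, 7:221--254, 2013.

\bibitem[Hey77]{Hey}
H.~Heyer.
\newblock {\em Probability measures on locally compact groups}.
\newblock Springer, 1977.

\bibitem[HNN49]{HNN}
G.~Higman, B.~H. Neumann, and H.~Neumann.
\newblock Embedding theorems for groups.
\newblock {\em J. London Math. Soc.}, 24:247--254, 1949.

\bibitem[Hun56]{Hun}
G.~A. Hunt.
\newblock Semi-groups of measures on Lie groups.
\newblock {\em Trans. Amer. Math. Soc.}, 81:264--293, 1956.

\bibitem[Jan96]{Jan}
J.~C. Jantzen.
\newblock {\em Lectures on quantum groups}.
\newblock Amer. Math. Soc., 1996.

\bibitem[KI40]{KI}
Y.~Kawada and K.~It\^o.
\newblock On the probability distribution on a compact group. I.
\newblock {\em Proc. Phys.-Math. Soc. Japan (3)}, 22:977--998, 1940.

\bibitem[KS98]{KS}
L.~I. Korogodski and Y.~S. Soibelman.
\newblock {\em Algebras of functions on quantum groups. Part I}.
\newblock Amer. Math. Soc., 1998.

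\bibitem[Lus93]{Lus}
G.~Lusztig.
\newblock {\em Introduction to quantum groups}.
\newblock Birkh\"auser, 1993.

\bibitem[NT12]{NT}
S.~Neshveyev and L.~Tuset.
\newblock Quantized algebras of functions on homogeneous spaces with Poisson stabilizers.
\newblock {\em Comm. Math. Phys.}, 312:223--250, 2012.

\bibitem[NT13]{NTbook}
S.~Neshveyev and L.~Tuset.
\newblock {\em Compact quantum groups and their representation categories}.
\newblock Soc. Math. France, 2013.

\bibitem[Pal96]{Pal}
A.~Pal.
\newblock A counterexample on idempotent states on a compact quantum group.
\newblock {\em Lett. Math. Phys.}, 37:75--77, 1996.

\bibitem[Par67]{Par}
K.~R. Parthasarathy.
\newblock On the imbedding of an infinitely divisible distribution in a one-parameter convolution semigroup.
\newblock {\em Theory Probab. Appl.}, 12:373--380, 1967.

\bibitem[Sch93]{Sch}
M.~Sch\"urmann.
\newblock {\em White noise on bialgebras}.
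\newblock Lecture Notes in Math. 1544, Springer, 1993.

\bibitem[SS98]{SS}
M.~Sch\"urmann and M.~Skeide.
\newblock Infinitesimal generators on the quantum group $SU_q(2)$.
\newblock {\em Infin. Dimens. Anal. Quantum Probab. Relat. Top.}, 1:573--598, 1998.

\bibitem[Tom07]{Tom}
R.~Tomatsu.
\newblock A characterization of right coideals of quotient type and its application to classification of Poisson boundaries.
\newblock {\em Comm. Math. Phys.}, 275:271--296, 2007.

\bibitem[Zha18]{Zha}
H.~Zhang.
\newblock Infinitely divisible states on finite quantum groups.
\newblock arXiv preprint, September 2018.

\end{thebibliography}
\end{document}
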